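# The weight surface of the Hubbard R-matrix and of its quantum deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martins showed that the weights of Shastry's R-matrix lie on a surface $V\subset\mathbb P^7$ birational to a product of two elliptic curves. For the Beisert–Koroteev deformation in the symmetric gauge, he gave evidence that $V$ is of general type and lies on the Severi line. We describe $V$ itself, beyond its birational class, for all nondegenerate values of both couplings. The weight map is Galois with group $\mathbb Z/4$. We determine the ideal, singular locus, normalization and minimal resolution of $V$. In the deformed case we find the canonical model and prove Martins' prediction: $K^2=32$, $p_g=9$ and irregularity $2$.

## 1. Introduction

### The weights

Fix $q\in\mathbb C^*$ and $U\in\mathbb C$ with
$$qU^2\neq 4(q^2+1)^2,\qquad qU^2\neq4(q^2-1)^2. \tag{1}$$
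This is exactly the condition that the elliptic curve $E$ of §2 is smooth, and it is assumed throughout. Let $C$ be the smooth projective model of
$$(x^2-y^2/q)\,\theta^2-Uxy\,\theta-(x^2-q^3y^2)=0,\qquad \theta:=x^2-qy^2\ne0. \tag{2}$$
For $(p_1,p_2)\in C\times C$, put $c=1$ and
$$
\begin{aligned}
a&=\frac{x_1x_2}{\theta_2}-\frac{qy_1y_2}{\theta_1},&
g&=\frac{x_1x_2}{\theta_1}-\frac{qy_1y_2}{\theta_2},\\
b&=\frac{y_1x_2}{\theta_2}-\frac{x_1y_2}{\theta_1},&
\bar b&=\frac{qx_1y_2}{\theta_2}-\frac{qy_1x_2}{\theta_1},\\
f&=\Big(y_1x_2-\frac{q^2x_1y_2}{\theta_1\theta_2}\Big)d,&
\bar g&=\Big(\frac{q^2y_1x_2}{\theta_1\theta_2}-x_1y_2\Big)d,
\end{aligned}\tag{3}
$$
where
$$d=\frac{x_1y_1\theta_1(x_2^2-q^3y_2^2)-x_2y_2\theta_2(x_1^2-q^3y_1^2)}{\theta_1\theta_2\,(x_1^2x_2^2-q^2y_1^2y_2^2)}.$$

These are the weights of the Beisert–Koroteev R-matrix [BK] in the symmetric gauge, in the form found in [M2, §§2, 4]. The longer expression for $f$ given there reduces to (10) below on substituting $y=tx$ and $x^2=\theta/(1-qt^2)$.

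**The case $q=-1$ is Shastry's R-matrix [S] for the Hubbard model.** Here (2) becomes $(x^2+y^2)^2-Uxy=1$, and (1) becomes $U(U^2+16)\neq0$. The weights called $\mathbf h,\mathbf q$ in [M1] are $a+f$ and $g+\bar g$.

Let $V\subset\mathbb P^7$ be the closure of the image of
$$\phi=(a:b:\bar b:c:d:f:g:\bar g):\ C\times C\dashrightarrow\mathbb P^7 .$$
Put $\mu=q+q^{-1}$ and
$$h=a-qf,\quad h'=a-f/q,\quad k=g-\bar g/q,\quad k'=g-q\bar g .$$
Define five quadrics:
$$
\begin{gathered}
Q_1=ag+b\bar b-c^2,\qquad Q_2=f\bar g+b\bar b+qd^2,\qquad Q_3=gf+a\bar g+\mu b\bar b,\\
Q_4=af+g\bar g-b^2-\bar b^2,\qquad Q_5=hh'-kk'-Ucd .
\end{gathered}
$$

### Previous results

The best results I know are due to Martins. They treat the couplings as generic.

* For $q=-1$, [M1] finds five equivalent quadrics and shows by computer algebra that they define an irreducible complete intersection. Its main theorem is that $V$ is birational to $C\times E_3$, where $E_3$ is an elliptic curve 4-isogenous to $C$.
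* For general $q$, [M2] finds the relations above, with $Q_5$ in squared form, and shows that $C$ has genus 5. It argues that the surface $V'\subset\mathbb P^5$ obtained by forgetting $c,d$ is birational to a product of elliptic curves, and to a K3 surface when $U=0$.
* For $V$ itself at general $q$, [M2] presents evidence that it is of general type, with irregularity 2 and geometric genus 9, on the Severi line $K^2=4\chi$. To my knowledge this prediction has remained unproved.

### New results

Fix $r$ with $r^2=-q$, and define
$$\tau(x,y)=(qry/\theta,\ rx/\theta).$$
We will see that $\tau$ is an automorphism of $C$ of order 4 and that $E'=C/\langle\tau\rangle$ is an elliptic curve. Put
$$G=\langle(\tau,\tau)\rangle\cong\mathbb Z/4,\qquad X=(C\times C)/G .$$

A *node* is an $A_1$ singularity. A *simple elliptic singularity of degree 4* is a normal singularity resolved by one smooth elliptic curve of self-intersection $-4$.

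**Theorem 1.** For every $(q,U)$ satisfying (1), the following hold.

* **(a)** The map $C\times C\dashrightarrow V$ is Galois with group $G$. It induces an isomorphism $\Omega/G\cong V\cap\{cd\neq0\}$, where $\Omega$ is the open set (7).
* **(b)** The surface $V$ has degree 32, and its homogeneous ideal is $(Q_1,\dots,Q_5)$.
* **(c)** The singular locus of $V$ consists of eight isolated points and the curve $Z=V\cap\{c=d=0\}$. If $q^2=1$, then $Z$ is a quadrilateral of four lines, and the normalization is generically 4-to-1 over each line. If $q^2\ne1$, then $Z$ is two disjoint quadrilaterals, and the normalization is generically 2-to-1 over each line.
* **(d)** The normalization of $V$ has exactly 24 singular points. Sixteen are nodes lying over $Z$. Eight are simple elliptic of degree 4, with exceptional curve $E'$.

**Theorem 2.** Assume (1).

* **(a)** If $q^2=1$, then $X\cong C\times E'$. The minimal resolution of $V$ is obtained from $X$ by blowing up 16 points, and then one point on each exceptional curve.
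* **(b)** If $q^2\neq1$, then $V$ is of general type. Its canonical model is $X$, whose singularities are 32 nodes. The minimal resolution of $V$ is a minimal surface with
$$K^2=32,\qquad \chi=8,\qquad p_g=9,\qquad h^{0,1}=2 .$$
Its Albanese map has degree 2 onto $E\times E'$.

For the Hubbard model, Theorem 1(a), (c), (d) and Theorem 2(a) replace the birational statement of [M1] by a description of $V$ and of the map onto it. Theorem 1(b) establishes Martins' equations, as generators of the ideal, at every nondegenerate coupling. Theorem 2(b) proves the prediction of [M2] and identifies the surface. Two further consequences appear in §9. No computer calculation is used.

Two ingredients have precedents. The unimodular matrix (5) is analogous to the $SL_2$ parametrization of the fundamental representations of centrally extended $su(2|2)$ [B]. Invariance of the undeformed S-matrix under a simultaneous shift of both rapidities is recorded in [AF]. Here we show that $G$ accounts for all coincidences of weights on $\Omega$.

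## 2. The spectral curve

Put
$$t=y/x,\qquad m=(1-t^2/q)\theta,\qquad n=(1-q^3t^2)/\theta,\qquad \eta=(m+n)/2 .$$
Equation (2) becomes
$$m-n=Ut,\qquad x^2=\frac{\theta}{1-qt^2}. \tag{4}$$
The first equation defines a curve $E$ of bidegree $(2,2)$ in $\mathbb P^1_t\times\mathbb P^1_\theta$. On it,
$$\eta^2=1+\kappa t^2+q^2t^4,\qquad \kappa=U^2/4-q^3-q^{-1}.$$
This quartic is one quarter of the discriminant of $E$ with respect to $\theta$. Condition (1) says that $\kappa\neq\pm2q$, that is, the quartic has simple roots. So $E$ is smooth of genus one. We take $(t,\eta)=(0,1)$ as its origin.

**Symmetries.** Let $\iota(x,y)=(-x,-y)$ and $\rho(x,y)=(ix,-iy)$. Substitution shows that $\tau$ and $\rho$ preserve (4), commute, and satisfy $\tau^2=\rho^2=\iota$. On $E$ they act by
$$\tau:(t,\theta,\eta)\mapsto\Big(\frac1{qt},\frac{q^2}{\theta},-\frac{\eta}{qt^2}\Big),\qquad \rho:(t,\theta,\eta)\mapsto(-t,-\theta,-\eta).$$
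These involutions preserve $\mathrm dt/\eta$, so they are translations by two distinct points of order 2. Hence $H=\langle\tau,\rho\rangle$ is abelian of order 8, and $H/\langle\iota\rangle$ acts on $E$ as $E[2]$. The orbit of the origin is $E[2]=\{t=0\}\cup\{t=\infty\}$. If $\tau$ translates by $T$, then $E'=E/\langle T\rangle$.

**The double cover.** Consider the subsets of $E$
$$\Sigma_1=\{\theta=0\text{ or }\infty\},\qquad \Sigma_2=\{qt^2=1\}.$$
The function $\theta$ has two simple zeros, where $t^2=q^{-3}$, and two simple poles, where $t^2=q$. The function $1-qt^2$ has four simple zeros, because $\eta^2=2+\kappa/q\ne0$ there. Thus each $\Sigma_j$ is a single $E[2]$-orbit.

* If $q^2\ne1$, the two orbits are disjoint. By (4), $C\to E$ is branched exactly at these eight points, so $C$ has genus 5.
* If $q^2=1$, the two orbits coincide. Then $\theta/(1-qt^2)$ has divisor $2(t)_\infty-2(\theta)_\infty$. The two polar divisors are not linearly equivalent, since $\theta$ is not a Möbius function of $t$. So $C\to E$ is a connected étale double cover, and $C$ has genus 1.

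In both cases the preimage $\Sigma\subset C$ of $\Sigma_1\cup\Sigma_2$ has eight points. Put $C^\circ=C\setminus\Sigma$ and
$$M=\begin{pmatrix}x&qy\\ y/\theta&x/\theta\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\0&-q^3\end{pmatrix},\qquad J=\begin{pmatrix}0&qr\\ r/q^2&0\end{pmatrix}. \tag{5}$$
Then $\det M=1$, $M(\tau p)=JM(p)$, $J^2=-I$ and $J^{\mathsf T}SJ=S$.

**Lemma 3.** The map $M:C^\circ\to SL_2$ is an injective immersion. At a point over $\Sigma_1$, one row of $M$ has simple poles and the other is regular. If $q^2\ne1$, all four entries have simple poles at the points over $\Sigma_2$.

*Proof.* On $C^\circ$ the pair $(x,y)$ is regular and nonzero, and $\theta$ is a unit. The étale map $C^\circ\to E$ factors through $(x,y)$, and the two points of a fibre give opposite values of $(x,y)$. This proves the first claim.

On $\Sigma$ the function $t$ is a unit. For $q^2\neq1$, equation (4) shows that the orders of $(x,\theta)$ on $C$ are $(1,2)$ or $(-1,-2)$ over $\Sigma_1$, and $(-1,0)$ over $\Sigma_2$. For $q^2=1$ they are $(0,1)$ or $(-1,-1)$. The other claims follow. ∎

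## 3. A matrix form of the weights

Put $\delta=1-q^2t_1^2t_2^2$. The definition of $d$ and the relation $m-n=Ut$ give
$$\delta d=t_1n_2-t_2n_1=t_1m_2-t_2m_1=t_1\eta_2-t_2\eta_1. \tag{6}$$
Euler's addition formula for the quartic $\eta^2=1+\kappa t^2+q^2t^4$ therefore says that
$$d=t(e_1-e_2),$$
where $e_j\in E$ is the image of $p_j$.

Hence $d$ is a morphism $C\times C\to\mathbb P^1$, of degree 4 on each curve $\{p\}\times C$ or $C\times\{p\}$. It takes the values $0,\infty$ exactly on the eight graphs $\Delta_\gamma=\{(\gamma p,p)\}$, $\gamma\in H$. Define
$$\Omega=(C^\circ\times C^\circ)\setminus\bigcup_{\gamma\in H}\Delta_\gamma. \tag{7}$$

**Lemma 4.** With $M_j=M(p_j)$,
$$A:=M_2^{-1}M_1=\begin{pmatrix}a&qb\\-\bar b/q&g\end{pmatrix},\qquad B:=d\,M_2^{\mathsf T}SM_1=\begin{pmatrix}b&qf\\-q\bar g&q^2\bar b\end{pmatrix}. \tag{8}$$

*Proof.* All entries except the diagonal of $B$ are immediate from (3). For any $\alpha,\beta$, use the first expression in (6) on the $\alpha$ term below and the second on the $\beta$ term:
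$$\delta d\Big(\alpha-\frac{\beta}{\theta_1\theta_2}\Big)=\frac{\alpha t_1(1-q^3t_2^2)+\beta t_2(1-t_1^2/q)}{\theta_2}-\frac{\alpha t_2(1-q^3t_1^2)+\beta t_1(1-t_2^2/q)}{\theta_1}. \tag{9}$$
For $(\alpha,\beta)=(1,q^3t_1t_2)$ the right side is $\delta(t_1/\theta_2-t_2/\theta_1)$, which gives $B_{11}=b$. For $(\alpha,\beta)=(t_1t_2,q)$ it is $q\delta(t_2/\theta_2-t_1/\theta_1)$, which gives $B_{22}=q^2\bar b$. ∎

Since $d$, $A$ and $B$ are $G$-invariant, so is $\phi$. Replacing only $p_1$ by $\tau p_1$ or by $\rho p_1$ changes $\phi$ respectively into
$$(r\bar g:-r\bar b:-rb:qd:c:rg:rf:ra),\qquad (ia:-ib:i\bar b:c:-d:if:-ig:-i\bar g).$$
So $H$, acting on the first factor, acts on $V$ by projective transformations.

The diagonal maps to the point $v_0$ with $a=g=c=1$ and all other coordinates zero. The eight graphs $\Delta_\gamma$ map to the eight distinct points of the orbit $Hv_0$.

For a vector $u=(u',u'')$ put
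$$N(u)=u'^2+q^3u''^2,\qquad P(u)=u'u''.$$
Let $\xi,\zeta$ be the columns of $M$. By (5), and by (2) divided by $\theta^2$,
$$P(\zeta)=qP(\xi),\qquad N(\zeta)=q^3\big(N(\xi)-UP(\xi)\big). \tag{$*$}$$

**Lemma 5.** The quadrics $Q_1,\dots,Q_5$ vanish on $V$.

*Proof.* The relations $Q_1=0$ and $Q_2=0$ say that $\det A=1$ and $\det B=-q^3d^2$. The relation $Q_4=0$ says that $A^{\mathsf T}B=d\,M_1^{\mathsf T}SM_1$ is symmetric.

For $Q_3$, use the identity
$$\det(u,v)\cdot u^{\mathsf T}Sv=N(u)P(v)-P(u)N(v).$$
Write $N_j=N(\xi_j)$ and $P_j=P(\xi_j)$. Applying the identity to $(\xi_1,\xi_2)$, $(\xi_2,\zeta_1)$ and $(\xi_1,\zeta_2)$, and using (8) and $(*)$, gives
$$
\begin{aligned}
b\bar b&=qd\,(N_1P_2-N_2P_1),\\
gf&=d\,(N_2P_1-q^2N_1P_2+q^2UP_1P_2),\\
a\bar g&=-d\,(N_1P_2-q^2N_2P_1+q^2UP_1P_2).
\end{aligned}
$$
Hence $Q_3=0$.

For $Q_5$, take $(\alpha,\beta)=(t_1,q^2t_2)$ in (9):
$$\frac{\delta f}{x_1x_2}=\frac{t_1^2+q^2t_2^2-(q+q^3)t_1^2t_2^2}{\theta_2}-\frac{t_1t_2(1+q^2-q^3t_1^2-qt_2^2)}{\theta_1}. \tag{10}$$
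Combining this with $a=x_1x_2(1/\theta_2-qt_1t_2/\theta_1)$ gives
$$\delta h=x_1x_2(1-qt_1^2)\Big(n_2+\frac{q^3t_1t_2m_2}{\theta_1\theta_2}\Big),\qquad \delta h'=x_1x_2(1-qt_2^2)\Big(\frac{m_1}{\theta_1\theta_2}+\frac{t_1t_2n_1}{q}\Big).$$
By (4),
$$\delta^2hh'=m_1n_2+q^2t_1^2t_2^2\,m_2n_1+(\text{terms symmetric in }p_1,p_2).$$
Exchanging $p_1$ and $p_2$ exchanges $a$ with $g$ and $f$ with $\bar g$, hence $hh'$ with $kk'$. Therefore
$$\delta^2(hh'-kk')=\delta(m_1n_2-m_2n_1)=\delta U(t_1n_2-t_2n_1)=\delta^2Ud.\qquad∎$$

## 4. The fibres of the weight map

**Proposition 6.** The restriction of $\phi$ to $\Omega$ is an immersion whose fibres are exactly the $G$-orbits. In particular, $V$ is a surface and $\deg\phi=4$.

*Proof.* Suppose that $(p_1,p_2)$ and $(p_1',p_2')$ in $\Omega$ have the same image. Equality of the matrices $A$ gives $M_j'=OM_j$ for $j=1,2$, with a single $O\in SL_2$. Equality of the matrices $B/d$ gives $O^{\mathsf T}SO=S$. Hence
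$$O=\begin{pmatrix}\alpha&q^3\beta\\ \beta&\alpha\end{pmatrix},\qquad \alpha^2-q^3\beta^2=1.$$
With $\lambda=\alpha^2+q^3\beta^2$, we have
$$P(Ou)=\lambda P(u)+\alpha\beta N(u),\qquad N(Ou)=\lambda N(u)+4q^3\alpha\beta P(u).$$
Both $M_1$ and $OM_1$ satisfy $(*)$. In the equations for $OM_1$ the terms containing $\lambda$ cancel, leaving
$$\alpha\beta\begin{pmatrix}q^3-q&-q^3U\\ U&-4(q^3-q)\end{pmatrix}\begin{pmatrix}N_1\\P_1\end{pmatrix}=0 .$$
The matrix has determinant $q^2\big(qU^2-4(q^2-1)^2\big)$, which is nonzero by (1). Also $(N_1,P_1)\ne0$, because $\xi_1\neq0$. Thus $\alpha\beta=0$, so $O\in\{\pm I,\pm J\}$. By Lemma 3, the two points lie in one $G$-orbit.

For a tangent vector killed by $\phi$, apply the same calculation over $\mathbb C[\varepsilon]/(\varepsilon^2)$, with $O\equiv I \pmod\varepsilon$. It gives $\alpha=1$ and $\beta=0$. The tangent vector is then zero by Lemma 3.

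Finally, $G$ acts freely on $\Omega$, because $M(\tau^2p)=-M(p)$. ∎

## 5. Base points and degree

Let $D$ be the polar divisor of $d$. By Lemmas 3 and 4, the eight weights are sections of the line bundle associated with
$$L=\Sigma\times C+C\times\Sigma+D .$$
Since $D^2=0$ and $D$ has degree 4 on the fibres of both projections,
$$L^2=2(8\cdot8+8\cdot4+8\cdot4)=256.$$
Let $\mathcal I$ be the base ideal of these eight sections.

**Lemma 7.** The base points are the pairs $(\gamma p,p)$ with $p\in\Sigma$ and $\gamma\in H$.

* If $q^2\neq1$, there are 32 of them, and at each one $\mathcal I$ is the square of the maximal ideal.
* If $q^2=1$, there are 64 of them. At each one $\mathcal I=(s_1-s_2,\ s_1s_2)$, for local coordinates $s_1,s_2$ on the two factors in which $\Delta_\gamma=\{s_1=s_2\}$.

*Proof.* Let $s_j$ be a local equation of $\Sigma$ on the $j$-th factor, and put $\widetilde M_j=s_jM_j$. This matrix is regular and nowhere zero, with determinant $s_j^2$. Locally write $d=d_0/d_\infty$, where $d_0,d_\infty$ have no common zero. By (8), $\mathcal I$ is generated by
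$$s_1s_2d_\infty,\quad s_1s_2d_0,\quad\text{and the entries of}\quad d_\infty\operatorname{adj}(\widetilde M_2)\widetilde M_1,\quad d_0\widetilde M_2^{\mathsf T}S\widetilde M_1. \tag{11}$$
If either $\widetilde M_j$ is invertible, both matrix products are nonzero. So the base points lie in $\Sigma\times\Sigma$.

There both $\widetilde M_j$ have rank one. The product $\operatorname{adj}(\widetilde M_2)\widetilde M_1$ vanishes only if their images coincide. The product $\widetilde M_2^{\mathsf T}S\widetilde M_1$ vanishes only if their images are $S$-orthogonal.

Suppose that $q^2\ne1$, and that one point lies over $\Sigma_1$ and the other over $\Sigma_2$. Call these 32 pairs *mixed*. By Lemma 3, exactly one of the two images is a coordinate axis. The images are therefore neither equal nor orthogonal, and a mixed pair is not a base point.

All remaining pairs have the form $(\gamma p,p)$. Using the action of $H$, it suffices to treat $(p,p)$. We use the same coordinate $s$ on both factors, and take $d_\infty=1$, $d_0=d$.

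*Case $q^2\ne1$.* Choose $s$ with $\iota^*s=-s$, and put $z=s^2$. Then $\widetilde M$ is a function of $z$, with determinant $z$. Also $d$ is a function of $(z_1,z_2)$ vanishing at the origin. We have
$$\operatorname{adj}(\widetilde M_2)\widetilde M_1=z_2I+(z_1-z_2)K+O(|z|^2),\qquad K=\operatorname{adj}(\widetilde M(0))\,\widetilde M'(0).$$
Here $\operatorname{tr}K=(\det\widetilde M)'(0)=1$ and $\det K=0$, so $I$ and $K$ are linearly independent. The entries of this product thus generate $(z_1,z_2)$. By (11), $\mathcal I=(s_1^2,s_1s_2,s_2^2)$.

*Case $q^2=1$.* The map $C\to E$ is étale, so $d$ is a unit times $s_1-s_2$. The matrix $\widetilde M(0)$ has exactly one nonzero row, so $\widetilde M(0)^{\mathsf T}S\widetilde M(0)\ne0$. Hence $s_1-s_2\in\mathcal I$. Modulo $s_1-s_2$, the list (11) becomes $s^2,\,0,\,s^2I,\,0$. This gives the stated ideal. ∎

The multiplicity of $\mathcal I$ at a base point is 4 in the first case and 2 in the second. In both cases the total is 128. The degree formula for a linear system with isolated base points [F, Proposition 4.4] gives
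$$\deg\phi\cdot\deg V=L^2-128=128.$$
By Proposition 6, **$\deg V=32$**.

## 6. The ideal

Let $W\supset V$ be the scheme defined by $Q_1,\dots,Q_5$.

**Lemma 8.** The scheme $W$ has dimension 2 at $v_0$ and is smooth in a punctured neighbourhood of $v_0$. Its projectivized tangent cone at $v_0$ is the smooth quartic curve in $\mathbb P^3$ given by
$$(b\pm\bar b)^2=F_\pm(d,f):=(\mu\pm2)f^2+Udf+q(\mu\mp2)d^2. \tag{12}$$

*Proof.* Set $c=1$. The linear parts of $Q_1,Q_3,Q_5$ at $v_0$ are
$$(a-1)+(g-1),\qquad f+\bar g,\qquad 2(a-g)-\mu(f-\bar g)-Ud .$$
So these three equations define a smooth fourfold with local coordinates $b,\bar b,d,f$. On it, to first order,
$$\bar g=-f,\qquad a-g=\mu f+Ud/2. \tag{13}$$
The remaining equations are $Q_2$ and
$$Q_4-Q_3=(a-g)(f-\bar g)-b^2-\bar b^2-\mu b\bar b .$$
Their lowest-order terms give
$$b\bar b=f^2-qd^2,\qquad b^2+\bar b^2+\mu b\bar b=2\mu f^2+Udf .$$
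This pair is equivalent to (12).

Each $F_\pm$ has discriminant $U^2-4(q^2-1)^2/q$, which is nonzero. A common root would satisfy $f^2=qd^2$ and $2\mu f+Ud=0$. This forces $qU^2=4(q^2+1)^2$, contrary to (1).

So $F_+F_-$ has four distinct roots, and (12) is a smooth complete intersection. Consequently the blow-up of $W$ at $v_0$ is a smooth surface along its exceptional curve, which is (12). ∎

**Proof of Theorem 1(b).** Since $v_0\in V$, Lemma 8 shows that $V$ is an irreducible component of $W$. By the Bézout inequality [F, Example 12.3.1], the degrees of all irreducible components of an intersection of five quadrics sum to at most 32. As $\deg V=32$, there is no other component.

Thus $W$ is a complete intersection of degree 32, supported on $V$ with multiplicity one. A complete intersection ideal is unmixed, so $(Q_1,\dots,Q_5)$ is the prime ideal of $V$. ∎

## 7. Singularities

Let $Y$ be the blow-up of $C\times C$ along $\mathcal I$. It is the closure of the graph of $\phi$, so the morphism $Y\to V$ contracts none of its exceptional curves. Put $\overline Y=Y/G$. By Proposition 6, the induced morphism $\psi:\overline Y\to V$ is birational.

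The complement of $\Omega$ in $Y$ consists of three kinds of curves:

1. the exceptional curves;
2. the strict transforms $\widetilde\Delta_\gamma$ of the eight graphs;
3. the strict transforms of the 16 curves $\{p\}\times C$ and $C\times\{p\}$, with $p\in\Sigma$.

**Proof of Theorem 1(a).** On curves of the first two kinds, the morphism $d:Y\to\mathbb P^1$ takes the value $0$ or $\infty$. Their images therefore lie in $\{cd=0\}$. By (11), curves of the third kind map into $Z$.

Hence $\Omega/G=\psi^{-1}\{cd\ne0\}$. The map from $\Omega/G$ to $\mathbb P^7\setminus\{cd=0\}$ is thus proper. It is an injective immersion by Proposition 6, and so a closed embedding. Its image is $V\cap\{cd\neq0\}$. ∎

**Proof of Theorem 1(d).**

*Step 1: the singularities of $\overline Y$ are 16 nodes, all over $Z$.*

Suppose $q^2\ne1$. Then $Y$ is the ordinary blow-up of 32 points. The only nontrivial element of $G$ with fixed points on $C\times C$ is $(\iota,\iota)$. It fixes $\Sigma\times\Sigma$ and acts as $-1$ on the tangent spaces there. On $Y$ it is a reflection along each exceptional curve, so the quotient is smooth there. The 32 mixed pairs remain isolated fixed points. They form 16 orbits and give 16 nodes, which map into $Z$ by (11).

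Suppose $q^2=1$. Then $G$ acts freely. Near each of the 64 base points, $Y$ has the two charts
$$s_1s_2=w(s_1-s_2),\qquad s_1-s_2=w's_1s_2. \tag{14}$$
The first has a single node, at the origin. There the coordinates $c,d$ of the image vanish, since both are multiples of $w$. The second chart is smooth. The 64 nodes of $Y$ give 16 nodes on $\overline Y$.

*Step 2: the graphs give eight disjoint elliptic curves of self-intersection $-4$.*

Each $\Delta_\gamma$ contains eight base points.

If $q^2\ne1$, then $\Delta_\gamma^2=-8$, so $\widetilde\Delta_\gamma^2=-16$. The only other graph meeting $\Delta_\gamma$ is $\Delta_{\iota\gamma}$. They meet transversally at base points, so the blow-up separates them.

If $q^2=1$, the graphs are disjoint and $\Delta_\gamma^2=0$. In (14), $\widetilde\Delta_\gamma$ is the curve $w'=0$. Each base point lowers its self-intersection by 2, so again $\widetilde\Delta_\gamma^2=-16$.

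Since $H$ is abelian, each $\widetilde\Delta_\gamma$ is $G$-invariant, and $G$ acts on it faithfully. Its image in $\overline Y$ avoids the nodes, is isomorphic to $C/\langle\tau\rangle=E'$, and has self-intersection $-16/4=-4$. These eight disjoint curves are contracted by $\psi$ to the points of $Hv_0$.

*Step 3: no other curve is contracted.*

Only curves of the third kind remain to be checked. The divisor $L$ has degree $8+4=12$ on such a curve. By Lemma 7, the base ideal restricts to four points of order 2 if $q^2\neq1$, and to eight points of order 1 if $q^2=1$. So the hyperplane class has degree
$$12-8=4 \tag{15}$$
on the strict transform, which is therefore not contracted.

The surface $\overline Y$ is normal. By Zariski's main theorem, the normalization of $V$ is obtained from it by contracting exactly the eight curves of Step 2. This proves (d). ∎

**Proof of Theorem 1(c).** We first compute $Z$. There are identities
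$$Q_1-qQ_3+q^2Q_2=hk'-c^2+q^3d^2,\qquad Q_1-q^{-1}Q_3+q^{-2}Q_2=h'k-c^2+d^2/q .$$
So on $Z$ we have $hk'=h'k=0$ and $hh'=kk'$. This forces $h=k=0$ or $h'=k'=0$.

On the three-space $c=d=h=k=0$, the five quadrics reduce to
$$ag+b\bar b=0,\qquad a^2/q+qg^2=b^2+\bar b^2 .$$
Equivalently,
$$(b\pm\bar b)^2=(q^{-1/2}a\mp q^{1/2}g)^2 .$$
This is a quadrilateral of four lines, and it lies in $V$ by (b). The case $h'=k'=0$ is the same with $q$ replaced by $q^{-1}$.

The two quadrilaterals coincide if $q^2=1$. If $q^2\ne1$ they are disjoint, since a common point would have $a=f=g=\bar g=0$ and then $b=\bar b=0$.

Every exceptional curve of $Y$ meets some $\widetilde\Delta_\gamma$. Its image is therefore an irreducible curve through a point of $Hv_0$. These eight points lie outside $Z$. They are isolated singularities, by Lemma 8 and the action of $H$. So each such image contains only finitely many singular points of $V$.

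Together with (a), this shows that $V\setminus Z$ has isolated singularities. It is a local complete intersection, so it is normal by Serre's criterion. By (d), its singular points are exactly the eight points of $Hv_0$.

Finally, each line of $Z$ must be the image of a curve of the third kind. If $q^2=1$, these 16 curves have trivial stabilizers in $G$. By (15), they give four curves of degree 4 on $\overline Y$. If $q^2\ne1$, their stabilizers have order 2 and act faithfully, so they give eight curves of degree 2.

In each case there are as many curves as lines. So exactly one curve covers each line, with degree 4 or 2 respectively. In particular, $V$ is non-normal, hence singular, along all of $Z$. ∎

## 8. Proof of Theorem 2

Resolve the 16 nodes of $\overline Y$. The resulting map to the normalization of $V$ contracts only $(-2)$-curves and elliptic curves. It is therefore the minimal resolution.

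**(a)** Let $q^2=1$. The curve $C$ has genus one and $\tau$ has no fixed point, so $\tau$ is a translation of order 4. The map
$$(p_1,p_2)\mapsto(p_1-p_2,\,[p_2])$$
identifies $X$ with $C\times E'$. The 64 base points give 16 points of $X$. Blowing up $(s_1-s_2,s_1s_2)$ and resolving the node is the same as blowing up the point and then the tangent direction of $s_1=s_2$. This proves (a).

**(b)** Let $q^2\neq1$. The 64 fixed points of $(\iota,\iota)$ form 32 orbits, so the singularities of $X$ are 32 nodes. The surface $\overline Y$ resolves 16 of them. Hence $V$ and $X$ have the same minimal resolution $\widetilde X$.

The map $C\times C\to X$ is étale outside finitely many points, so $K_X$ pulls back to $K_{C\times C}$. Thus $K_X$ is ample, and
$$K_X^2=\tfrac14\cdot2\cdot8\cdot8=32 .$$
Nodes are canonical singularities. Therefore $X$ is the canonical model, and $\widetilde X$ is minimal of general type with $K^2=32$.

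The topological Euler number of $C\times C$ is $(-8)^2=64$. Hence
$$e(\widetilde X)=\frac{64-64}{4}+2\cdot32=64 .$$
Noether's formula gives $\chi=(32+64)/12=8$.

Resolving nodes does not change $H^1$, so
$$H^1(\widetilde X,\mathbb C)=H^1(C\times C,\mathbb C)^G=H^1(E',\mathbb C)^{\oplus2}.$$
Thus $h^{0,1}=2$ and $p_g=\chi-1+h^{0,1}=9$.

There is a morphism of degree 2
$$\widetilde X\to(E\times E)/\langle(T,T)\rangle\cong E\times E' . \tag{16}$$
It factors through the Albanese variety, which has dimension 2. The Albanese map is not birational, because $\widetilde X$ is of general type. So it has degree 2 and coincides with (16). ∎

**Comparison with [M1].** By uniqueness of the minimal resolution, $E'$ is the curve (12). For $q=-1$, its pencil of quadrics has discriminant proportional to
$$\lambda\lambda'\big(U^2(\lambda+\lambda')^2+64\lambda\lambda'\big).$$
This gives
$$j(E')=\frac{(U^4+256U^2+4096)^3}{U^8(U^2+16)},$$
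which is Martins' value of $j(E_3)$. His second elliptic factor is thus the projectivized tangent cone of $V$ at $v_0$, the point where the R-matrix is the permutation operator.

## 9. Two consequences

The first identifies the K3 surface found in [M2] at $U=0$.

**Corollary 9.** Assume (1), and let $V'\subset\mathbb P^5$ be the image of $V$ under the projection forgetting $c,d$. If $U\ne0$, then $V'$ is birational to $E\times E'$. If $U=0$, it is birational to the Kummer surface of $E\times E'$.

*Proof.* The equations of $V$ involve $c,d$ only through $c^2$, $d^2$ and $Ucd$, and they determine these three quantities.

For $U\neq0$, the fibres of $V\to V'$ are therefore the orbits of $(c,d)\mapsto(-c,-d)$. This involution is induced by $(\iota,1)$. Hence $V'$ is birational to the target of (16).

For $U=0$ we must also divide by $d\mapsto-d$. By (3), this is induced by $(x,y)\mapsto(ix,iy)$ on both factors. On $E$ that map is $(t,\eta)\mapsto(t,-\eta)$, which negates $\mathrm dt/\eta$. So it acts on $E\times E'$ as $-1$ after a change of origin. ∎

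The second gives a precise form of the familiar statement, discussed in [M1], that the R-matrix is not of difference form. It allows any reparametrization and any change of basis, even one depending on both spectral parameters.

**Corollary 10.** Assume (1). On no nonempty analytic open subset of $C\times C$ can the R-matrix be written as
$$R=\lambda\,\Gamma\,\mathcal R(u)\,\Gamma^{-1},$$
where $\lambda\in\mathbb C^*$, $\Gamma\in GL_{16}$ and $u\in\mathbb C$ depend holomorphically on $(p_1,p_2)$, and $\mathcal R$ is a matrix function of one variable.

*Proof.* After reordering the basis, the matrix $R$ of [M1, M2] is block diagonal. Its blocks include $(a)$, $(g)$ and $\left(\begin{smallmatrix}b&c\\c&\bar b\end{smallmatrix}\right)$.

Given such a representation, the ratios of eigenvalues of $R$ would take finitely many values on each level set of $u$. So would $(a-g)/g$ and $(b+\bar b)/g$. The Jacobian of these two rational functions would then vanish identically on $V$.

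Both functions vanish at $v_0$. By (13), their linear parts are $\mu f+Ud/2$ and $b+\bar b$. These are linearly independent, because (1) excludes $\mu=U=0$. The curve (12) spans $\mathbb P^3$, so their ratio is nonconstant on it.

Take local coordinates $(s,z)$ on the blow-up of $V$ at $v_0$, with exceptional curve $s=0$. The two functions have the form $s\varphi_j(z)+O(s^2)$, with $\varphi_1/\varphi_2$ nonconstant. Their Jacobian is
$$s(\varphi_1\varphi_2'-\varphi_1'\varphi_2)+O(s^2),$$
which is not identically zero. This is a contradiction. ∎
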